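\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\W}{W_\Theta\backslash W}
\newcommand{\nb}{\bar{\mf{n}}_\Theta}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[The Kazhdan--Lusztig algorithm for Whittaker modules]
{A short proof of the Kazhdan--Lusztig algorithm for Whittaker modules}
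\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Romanov's algorithm for the composition multiplicities of standard Whittaker modules with regular integral infinitesimal character, including its graded geometric form. We obtain the irreducible twisted Harish-Chandra sheaves by averaging the intersection cohomology modules of Schubert varieties, so that the classical decomposition theorem can take the place of Mochizuki's theorem on irregular $\mc{D}$-modules. We then pass from sheaves to modules by computing one Euler characteristic in Lie algebra homology. The Kazhdan--Lusztig conjecture is not assumed; it is the case of the trivial nilpotent character.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the first questions to ask about a category of representations is how its standard objects break into irreducible ones. For highest weight modules over a complex semisimple Lie algebra $\mf{g}$, Kazhdan--Lusztig polynomials give the answer. Whittaker modules form a larger category, in which a maximal nilpotent subalgebra $\mf{n}$ may act with a nonzero generalized character $\eta$. This category contains both Verma modules and the modules of Kostant \cite{Kos}, and McDowell \cite{McD} constructed its standard objects $M(\mu,\eta)$ and their irreducible quotients $L(\mu,\eta)$. The purpose of this paper is to give a simpler proof of the following theorem of Romanov \cite[Thm.~1.1]{Rom}.

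\begin{theorem}\label{main}
Let $M$ be a standard and $L$ an irreducible Whittaker module, and suppose that they share a regular integral infinitesimal character. Then $[M:L]=Q_{ML}(-1)$ for a polynomial $Q_{ML}\in q\Z[q]\cup\{1\}$ which is computed by the recursions \eqref{recP} and \eqref{recQ}.
\end{theorem}

Behind this statement is a finer one about $\mc{D}$-modules on the flag variety $X$, which we also prove. The character $\eta$ determines a subset $\Theta$ of the set $\Pi$ of simple roots, and so a subgroup $W_\Theta$ of the Weyl group $W$. Order the cosets $C\in\W$ by the Bruhat order on their longest elements $w^C$. Let $\mc{H}_\Theta$ be the free $\Z[q,q^{-1}]$-module on symbols $\delta_C$, and for $\alpha\in\Pi$ define an endomorphism of $\mc{H}_\Theta$ by
\[
T_\alpha\delta_C=
\begin{cases}
0 & \text{if } Cs_\alpha=C,\\
q\delta_C+\delta_{Cs_\alpha} & \text{if } Cs_\alpha>C,\\
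q^{-1}\delta_C+\delta_{Cs_\alpha} & \text{if } Cs_\alpha<C.
\end{cases}
\]
The irreducible $\eta$-twisted Harish-Chandra sheaves $\mc{L}_C$ on $X$ are indexed by $\W$ (Section \ref{simple}). Writing $i_w:C(w)\to X$ for the inclusion of a Bruhat cell, put
\begin{equation}\label{nu}
\nu(\mc{F})=\sum_{D\in\W}\ \sum_{m\in\Z}\rk\big(R^mi_{w^D}^!\mc{F}\big)\,q^m\delta_D .
\end{equation}

\begin{theorem}[{\cite[Thm.~1.3]{Rom}}]\label{algorithm}
Exactly one function $\varphi:\W\to\mc{H}_\Theta$ has the following two properties, namely $\varphi(C)=\nu(\mc{L}_C)$.
\begin{enumerate}[label=(\roman*)]
\item $\varphi(C)=\delta_C+\sum_{D<C}P_{CD}\delta_D$ with $P_{CD}\in q\Z[q]$.
\item If $Cs_\alpha<C$, then $T_\alpha\varphi(Cs_\alpha)=\sum_{D\le C}c_D\varphi(D)$ with $c_D\in\Z$.
\end{enumerate}
\end{theorem}

The polynomials of Theorem \ref{main} are the entries of the inverse of the matrix $(P_{CD})$; see Theorem \ref{multiplicities}.

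The multiplicities were first found by Mili\v{c}i\'{c} and Soergel \cite{MS97}, through an equivalence with a singular block of category $\mc{O}$ (reproved in \cite{BK}), and by Backelin \cite{Bac}, through an exact functor out of category $\mc{O}$. These arguments finish by quoting the Kazhdan--Lusztig conjecture, and they do not address the inverse images in \eqref{nu}. Romanov's proof, and its extension to nonintegral infinitesimal characters by Zhao \cite{Zha}, use Mochizuki's decomposition theorem \cite{Moc}, because the $\mc{L}_C$ have irregular singularities. To match modules with sheaves, \cite{Rom} also builds a theory of formal characters, studies intertwining functors on costandard sheaves, and analyzes a filtration by normal degree.

Our proof needs none of these tools. It differs from that of \cite{Rom} in two places.

First, we never apply a decomposition theorem to an irregular module. Averaging over a unipotent group acts on $X=G/B$ from the left, so it commutes with the push-pull functors that realize the $T_\alpha$, which act from the right. The classical decomposition for Schubert varieties can therefore be averaged. An induction computes $\nu$ on the averaged summands, and the answer forces each of them to be irreducible or zero.

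Second, we do not compute the global sections of any standard sheaf. A class in the Grothendieck group is determined by the Euler characteristics of its fibers. For a standard Whittaker module these are Euler characteristics of Lie algebra homology, and they are found by cancelling two products over roots. The labels of the irreducible objects then match by triangularity. (The description of global sections for all antidominant weights in \cite[Thm.~1.2]{Rom} is thus not needed, and we do not reprove it.)

Several ideas are borrowed. The parity argument of Section \ref{ufunctors} is the one in Springer's report \cite{Spr}; compare \cite[Ch.~5]{Mil}, \cite[\S5]{Rom} and \cite{JMW}. Whittaker averaging and its effect on irreducible objects are known for $\ell$-adic sheaves from work of Arkhipov--Bezrukavnikov \cite{AB} and Bezrukavnikov--Yun \cite[\S4.4]{BY}, who use exactness of the functor. Riche and Williamson \cite[\S11]{RW} apply it to parity complexes, and this is the closest precedent for Section \ref{existence}. The map $\pi$ used there is the projection onto the antispherical module \cite[\S3]{Soe}. Lemma \ref{coinvariants} is known, see \cite[\S5]{MS14} and \cite[\S4]{BR}, and Brown and Romanov \cite{BR} have computed the $\bar{\mf{n}}$-coinvariants of standard Whittaker modules. We include proofs of what we take from these sources. The results we quote are standard facts about Weyl groups and enveloping algebras, the two classifications of irreducible objects needed to state the theorems, and the general theorems of Appendix \ref{appendix}.

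Sections \ref{modules} and \ref{sheaves} set up the modules and the sheaves. Section \ref{fibers} contains the Euler characteristic computation, and Section \ref{KL} proves the two theorems.

\section{Standard Whittaker modules}\label{modules}

Fix a triangular decomposition $\mf{g}=\bar{\mf{n}}\oplus\mf{h}\oplus\mf{n}$, with roots $\Sigma\supset\Sigma^+\supset\Pi$, and let $\rho$ be half the sum of $\Sigma^+$. Fix a Lie algebra character $\eta$ of $\mf{n}$ and put $\Theta=\{\alpha\in\Pi:\eta(\mf{g}_\alpha)\ne0\}$. Then $\eta$ vanishes on $\mf{g}_\beta$ for all $\beta\in\Sigma^+\setminus\Theta$. Let $\mf{p}=\mf{l}\oplus\mf{u}$ be the standard parabolic subalgebra of type $\Theta$, with Levi factor $\mf{l}=\nb\oplus\mf{h}\oplus\mf{n}_\Theta$ and opposite nilradical $\bar{\mf{u}}$. Write $\Sigma_\Theta$ for the roots of $\mf{l}$ and $\mf{h}^\Theta$ for its center.

Let $\gamma:\mc{Z}(\mf{l})\to S(\mf{h})$ be the untwisted Harish-Chandra homomorphism, so that $z-\gamma(z)\in\nb\,\mc{U}(\mf{l})$. For $\mu\in\mf{h}^*$ define
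\[
Y_\mu=\mc{U}(\mf{l})\otimes_{\mc{Z}(\mf{l})\otimes\mc{U}(\mf{n}_\Theta)}\C,
\qquad
M(\mu,\eta)=\mc{U}(\mf{g})\otimes_{\mc{U}(\mf{p})}Y_\mu .
\]
Here $z\in\mc{Z}(\mf{l})$ acts on $\C$ by $\gamma(z)(\mu-\rho)$, the algebra $\mf{n}_\Theta$ acts on $\C$ by $\eta$, and $\mf{u}$ kills $Y_\mu$.

For an orbit $\theta=W\lambda$, let $\mc{N}_{\theta,\eta}$ be the category of finitely generated $\mf{g}$-modules which have the infinitesimal character of the Verma module with highest weight $\lambda-\rho$, and on which $\xi-\eta(\xi)$ is locally nilpotent for each $\xi\in\mf{n}$. McDowell's classification \cite[\S2]{McD} says the following. The module $M(\mu,\eta)$ lies in $\mc{N}_{W\mu,\eta}$, depends only on $W_\Theta\mu$, and has a unique irreducible quotient $L(\mu,\eta)$. Every irreducible Whittaker module is one of these quotients.

\begin{lemma}\label{coinvariants}
The module $Y_\mu$ is free over $\mc{U}(\nb)$. If $\mu$ is regular, the $\mf{h}$-module $Y_\mu/\nb Y_\mu$ has character $\sum_{v\in W_\Theta}e^{v\mu-\rho}$.
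\end{lemma}

\begin{proof}
The map $\gamma$ is a degree preserving isomorphism onto the invariants of $W_\Theta$ acting on $\mf{h}^*$ with center $-\rho$. By Chevalley's theorem, $S(\mf{h})$ is free over these invariants, of rank $|W_\Theta|$. Choose a basis $(h_i)$ of this free module and a linear basis $(z_j)$ of $\mc{Z}(\mf{l})$, with all $h_i$ and $\gamma(z_j)$ homogeneous about $-\rho$. Filter $\mc{U}(\mf{l})=\mc{U}(\nb)S(\mf{h})\mc{U}(\mf{n}_\Theta)$ by the degree of the middle factor. Let $u^-$ and $u^+$ run over bases of the outer factors. Then $u^-h_iz_ju^+$ equals $u^-h_i\gamma(z_j)u^+$ up to terms of lower degree, so these products form a basis of $\mc{U}(\mf{l})$. Hence the $h_i$ give a basis of $Y_\mu$ over $\mc{U}(\nb)$.

The space $Y_\mu/\nb Y_\mu$ is the quotient of $S(\mf{h})$ by the ideal generated by all $\gamma(z)-\gamma(z)(\mu-\rho)$. It has dimension $|W_\Theta|$ and its weights are the $v\mu-\rho$, which are distinct for regular $\mu$.
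\end{proof}

We also recall some facts about cosets \cite[\S\S2.4--2.5]{BjB}. Each $C\in\W$ has a shortest element $w_C$, and $\ell(vw_C)=\ell(v)+\ell(w_C)$ for $v\in W_\Theta$. The projection $W\to\W$ preserves order. If $s$ is a simple reflection with $Cs\ne C$, then $w_{Cs}=w_Cs$, and for $w\in C$ we have $ws>w$ exactly when $Cs>C$. Call $w$ \emph{relevant} if it is the longest element of $W_\Theta w$, or equivalently if $w^{-1}\Theta\subset-\Sigma^+$. We write $w_\Theta$ for the longest element of $W_\Theta$.

\section{Twisted sheaves on the flag variety}\label{sheaves}

Our conventions for $\mc{D}$-modules are in Appendix \ref{appendix}. A \emph{complex} is an object of the bounded holonomic derived category $D^b_h(X)$.

\subsection{Irreducible sheaves}\label{simple}

Let $G=\Int\mf{g}$, let $B\supset N$ be the subgroups with Lie algebras $\mf{h}\oplus\mf{n}\supset\mf{n}$, and let $X=G/B$. We regard $\eta$ also as a homomorphism $N\to\C$. Put $x_w=wB$, and let $N_w\subset N$ be the subgroup whose roots are $\Sigma^+\cap-w\Sigma^+$. The map $n\mapsto nx_w$ identifies $N_w$ with the cell $C(w)$. Let $\mc{E}_w$ be the rank one connection $\mc{O}e^{-\eta}$ on $C(w)=N_w$, and let $\mc{L}_C$ be the minimal extension of $\mc{E}_{w^C}$ to $X$. We write $\mc{L}_C^\eta$ when the character matters; thus $\DD\mc{L}_C^\eta=\mc{L}_C^{-\eta}$.

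An \emph{$\eta$-twisted Harish-Chandra sheaf} is a coherent $\mc{D}_X$-module with a compatible action of $N$, such that the action of $\mf{n}$ through $\mc{D}_X$ is the differential of the $N$-action plus $\eta$. By Mili\v{c}i\'{c} and Soergel \cite[\S\S1, 3, 4]{MS14}, these sheaves are holonomic, they include the modules $i_{w+}\mc{E}_w$ for relevant $w$, and the irreducible ones are exactly the $\mc{L}_C$. The closure of $C(w_\Theta)$ contains no other relevant cell, so $i_{w_\Theta+}\mc{E}_{w_\Theta}$ has no room for a second composition factor:
\begin{equation}\label{clean}
\mc{L}_{W_\Theta}=i_{w_\Theta+}\mc{E}_{w_\Theta}.
\end{equation}

For $\eta=0$ every $w$ is relevant, and the irreducible sheaves are the intersection cohomology modules $\mc{S}_y$ $(y\in W)$ of the Schubert varieties. In that case we write $\nu_\emptyset$ for $\nu$; it takes values in $\mc{H}_\emptyset$, which has basis $(\delta_w)_{w\in W}$.

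\subsection{Parity complexes}

\begin{definition}
A complex $\mc{F}$ is \emph{$\eta$-parity} if there is an integer $\epsilon$ with the following property. For irrelevant $w$ we have $i_w^!\mc{F}=0$, and for relevant $w$ the complex $i_w^!\mc{F}$ is a finite direct sum of shifts $\mc{E}_w[-m]$ with $m\equiv\ell(w)+\epsilon \pmod 2$.
\end{definition}

Since $C(w)$ is an affine space,
\begin{equation}\label{ext}
\Hom(\mc{E}_w,\mc{E}_w[j])=H^j_{\mathrm{dR}}(C(w))=
\begin{cases}\C& \text{if } j=0,\\ 0& \text{if } j\ne0.\end{cases}
\end{equation}
So the finite sums of shifts of $\mc{E}_w$ form a category equivalent to that of finite-dimensional graded vector spaces. In particular, direct summands of $\eta$-parity complexes are $\eta$-parity. Formula \eqref{nu} makes sense for such complexes; it is additive, and $\nu(\mc{F}[-1])=q\,\nu(\mc{F})$. By \eqref{clean} and base change, $\mc{L}_{W_\Theta}$ is $\eta$-parity with $\nu(\mc{L}_{W_\Theta})=\delta_{W_\Theta}$.

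The next lemma restates the usual characterization of a minimal extension.

\begin{lemma}\label{recognition}
Suppose that $\mc{F}$ is $\eta$-parity, that $\DD\mc{F}$ is $(-\eta)$-parity, and that $\nu(\mc{F})=\nu(\DD\mc{F})=h$.
\begin{enumerate}[label=(\roman*)]
\item If $h\in\sum_D\Z[q]\delta_D$, then $\mc{F}$ is concentrated in degree $0$.
\item If $h\in\sum_Dq\Z[q]\delta_D$, then $\mc{F}=0$.
\item If $h\in\delta_C+\sum_{D<C}q\Z[q]\delta_D$, then $\mc{F}\simeq\mc{L}_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $\mc{F}$ is an iterated extension of the $i_{w+}i_w^!\mc{F}$, and each $i_{w+}$ is exact. So if $h\in\sum_Dq^j\Z[q]\delta_D$, then $\mc{F}$ lies in degrees $\ge j$. The same holds for $\DD\mc{F}$, so $\mc{F}$ lies in degrees $\le-j$. Taking $j=0,1$ gives (i) and (ii).

In (iii), $\mc{F}$ is a module and $C(w^C)$ is open in its support. The other cells contribute only in degrees $\ge1$, so $\mc{F}$ embeds in $i_{w^C+}\mc{E}_{w^C}$. Thus $\mc{F}$ extends $\mc{E}_{w^C}$ and has no nonzero submodule supported on the boundary of the cell. The same argument for $\DD\mc{F}$ shows that $\mc{F}$ has no such quotient.
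\end{proof}

\subsection{U-functors}\label{ufunctors}

For $\alpha\in\Pi$ let $p:X\to X_\alpha$ be the $\mathbb{P}^1$-bundle over the partial flag variety of type $\alpha$, and put
\[
U_\alpha=p^+p_+=p^!p_+[-1].
\]
As $p$ is smooth and proper, $U_\alpha$ commutes with $\DD$.

\begin{proposition}\label{parity}
If $\mc{F}$ is $\eta$-parity, then so is $U_\alpha\mc{F}$, and $\nu(U_\alpha\mc{F})=T_\alpha\nu(\mc{F})$.
\end{proposition}

\begin{proof}
Put $s=s_\alpha$. We treat each pair $w<ws$ separately. Let $\beta=w\alpha\in\Sigma^+$, with root subgroup $N_\beta$, and let $k:O=p(C(w))\to X_\alpha$ be the inclusion. Then $p^{-1}(O)$ is the disjoint union of the closed subset $C(w)$ and the open subset $C(ws)$. We have $N_{ws}=N_wN_\beta$, and $N_\beta$ fixes $p(x_{ws})=p(x_w)$. So we may identify $C(w)$ with $O$ and $C(ws)$ with $O\times N_\beta$, in such a way that $p$ restricts to the projection $r:O\times N_\beta\to O$. Then $\mc{E}_{ws}=\mc{E}_w\boxtimes\mc{O}_{N_\beta}e^{-\eta}$, and therefore
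\[
r_+\mc{E}_{ws}=0\ \text{ if }\beta\in\Theta,\qquad
r_+\mc{E}_{ws}=\mc{E}_w[1]\ \text{ and }\ r^+\mc{E}_w=\mc{E}_{ws}\ \text{ if }\beta\notin\Theta .
\]
Let $\mc{K}=k^!p_+\mc{F}$. Functoriality and base change give two isomorphisms and a distinguished triangle:
\begin{equation}\label{triangle}
i_w^!U_\alpha\mc{F}=\mc{K}[-1],\qquad
i_{ws}^!U_\alpha\mc{F}=r^+\mc{K},\qquad
i_w^!\mc{F}\to\mc{K}\to r_+i_{ws}^!\mc{F}\xrightarrow{+1}.
\end{equation}
The element $w$ is relevant exactly when $\Theta$ is contained in the set of roots of $N_w$, and $N_{ws}$ has just the one further root $\beta$. This leaves three cases. Let $C=W_\Theta w$.

If neither $w$ nor $ws$ is relevant, then $\mc{K}=0$.

If only $ws$ is relevant, then $\beta\in\Theta$, so again $\mc{K}=0$. Here $ws=s_\beta w\in C$, so $T_\alpha\delta_C=0$, in agreement with the claim.

If both are relevant, then $\beta\notin\Theta$ and $C<Cs$. Both $i_w^!\mc{F}$ and $r_+i_{ws}^!\mc{F}$ are sums of shifts $\mc{E}_w[-m]$ with $m\equiv\ell(w)+\epsilon$. By \eqref{ext} the connecting morphism vanishes, and $\mc{K}$ is their direct sum. Hence $U_\alpha\mc{F}$ satisfies the parity condition at $w$ and $ws$, with $\epsilon+1$ in place of $\epsilon$. If $a\delta_C+b\delta_{Cs}$ is the contribution of these two cells to $\nu(\mc{F})$, their contribution to $\nu(U_\alpha\mc{F})$ is
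\[
(a+q^{-1}b)(q\delta_C+\delta_{Cs})=T_\alpha(a\delta_C+b\delta_{Cs}).\qedhere
\]
\end{proof}

The following lemma is our only use of the decomposition theorem. It does not involve $\eta$.

\begin{lemma}\label{decomposition}
If $ys_\alpha<y$, then $U_\alpha\mc{S}_{ys_\alpha}\simeq\mc{S}_y\oplus\bigoplus_i\mc{S}_{z_i}[k_i]$ for finitely many $z_i<y$ and $k_i\in\Z$.
\end{lemma}

\begin{proof}
By Theorem \ref{BBD}, $p_+\mc{S}_{ys_\alpha}$ is a sum of shifts of irreducible modules. These are $N$-equivariant, so they are the intersection cohomology modules of Schubert varieties in $X_\alpha$, and $p^+$ takes each of them to some $\mc{S}_z$. The support of $U_\alpha\mc{S}_{ys_\alpha}$ lies in $\overline{C(y)}$, and its restriction to $C(y)$ is $\mc{O}$ by \eqref{triangle}.
\end{proof}

\subsection{Averaging}

Let $N_\Theta=N_{w_\Theta}$, choose a representative $\dot w_\Theta\in G$, and define
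\[
a:N_\Theta\times X\to X,\quad a(n,x)=n\dot w_\Theta x,
\qquad
\Av(\mc{F})=a_+(\mc{E}_{w_\Theta}\boxtimes\mc{F}).
\]

\begin{lemma}\label{averaging}
The functor $\Av$ commutes with every $U_\alpha$, and $\Av(\mc{S}_e)\simeq\mc{L}_{W_\Theta}$.
\end{lemma}

\begin{proof}
The same formulas define a map $a'$ and a functor $\Av'$ for $X_\alpha$. Since $p$ is $G$-equivariant, we have $p\circ a=a'\circ(\mathrm{id}\times p)$, and this square is Cartesian. So $p_+\Av\simeq\Av'p_+$ by functoriality, and $p^!\Av'\simeq\Av p^!$ by base change. Next, $\mc{S}_e$ is the delta module at $x_e$, and the restriction of $a$ to $N_\Theta\times\{x_e\}$ is $i_{w_\Theta}$. The second claim is therefore \eqref{clean}.
\end{proof}

\section{Fibers of standard Whittaker modules}\label{fibers}

Let $\lambda$ be regular, integral and antidominant, and let $\theta=W\lambda$. Localization $\Delta_\lambda$, followed by the twist by $\mc{O}(-\lambda-\rho)$, is an equivalence $\Delta$ from $\mc{N}_{\theta,\eta}$ to the category of $\eta$-twisted Harish-Chandra sheaves (Appendix \ref{localization}). For a holonomic module $\mc{F}$ and $w\in W$, consider the signed Euler characteristic of the derived fiber at $x_w$:
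\[
\chi_w(\mc{F})=(-1)^{\dim X-\ell(w)}\sum_j(-1)^j\dim H^{-j}(Lx_w^+\mc{F}).
\]
It is additive on short exact sequences. The derived fiber of $\mc{F}$ is that of $i_w^!\mc{F}$ shifted by $\dim X-\ell(w)$. So if $\mc{F}$ is $\eta$-parity, then
\begin{equation}\label{specialize}
\nu(\mc{F})|_{q=-1}=\sum_{D}\chi_{w^D}(\mc{F})\,\delta_D .
\end{equation}

\begin{proposition}\label{euler}
The integer $\chi_{w^D}\big(\Delta M(w^C\lambda,\eta)\big)$ is $1$ if $C=D$ and $0$ otherwise.
\end{proposition}

\begin{proof}
Put $w=w^D$, $\mu=w^C\lambda$, $M=M(\mu,\eta)$ and $\mf{a}=w\mf{n}$. By \eqref{fiberformula}, we must find the coefficient of $e^{w(\lambda+\rho)}$ in $\sum_j(-1)^j\ch H_j(\mf{a},M)$, where $\ch$ records the dimensions of generalized $\mf{h}$-weight spaces.

Since $w$ is relevant, $\mf{a}\cap\mf{l}=\nb$. The Hochschild--Serre spectral sequence of this subalgebra is $\mf{h}$-equivariant. As $M=\mc{U}(\bar{\mf{u}})\otimes Y_\mu$ over $\mf{l}$, it reads
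\[
H_k(\nb,A_j\otimes Y_\mu)\Longrightarrow H_{j+k}(\mf{a},M),
\qquad
A_j=\textstyle\bigwedge^j(\mf{a}/\nb)\otimes\mc{U}(\bar{\mf{u}}).
\]
The $(\mf{h}\oplus\nb)$-module $A_j$ is the direct sum of its $\mf{h}^\Theta$-weight spaces. Each of these is a finite-dimensional submodule, and so has a filtration with one-dimensional quotients killed by $\nb$. By Lemma \ref{coinvariants}, the terms with $k>0$ vanish, and $H_0(\nb,A_j\otimes Y_\mu)$ has character $\ch A_j\cdot\sum_ve^{v\mu-\rho}$. The algebra $\mf{h}^\Theta$ acts on $Y_\mu$ by scalars, so all these spaces are finite-dimensional in each $\mf{h}^\Theta$-weight. We may therefore take Euler characteristics:
\[
\sum_j(-1)^j\ch H_j(\mf{a},M)=
\frac{\prod_{\beta\in w\Sigma^+\setminus\Sigma_\Theta}(1-e^{\beta})}
{\prod_{\beta\in\Sigma^+\setminus\Sigma_\Theta}(1-e^{-\beta})}
\sum_{v\in W_\Theta}e^{v\mu-\rho}.
\]
The set $R=\Sigma^+\cap w\Sigma^+$ is disjoint from $\Sigma_\Theta$, has $\dim X-\ell(w)$ elements, and has sum $\rho+w\rho$. A root $\beta\in\Sigma^+\setminus\Sigma_\Theta$ contributes $1-e^\beta$ to the numerator if $\beta\in R$, and $1-e^{-\beta}$ otherwise. So the fraction is $\prod_{\beta\in R}(-e^\beta)$, and the whole expression is
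\[
(-1)^{\dim X-\ell(w)}\sum_{v\in W_\Theta}e^{v\mu+w\rho}.
\]
Since $\lambda$ is regular, $vw^C\lambda=w^D\lambda$ has one solution $v\in W_\Theta$ if $C=D$, and none otherwise.
\end{proof}

\section{The Kazhdan--Lusztig algorithm}\label{KL}

We now prove Theorem \ref{algorithm}, beginning with uniqueness, and then deduce Theorem \ref{main}.

\subsection{Uniqueness}

This is the usual argument. Suppose that $\varphi$ satisfies (i) and that $Cs_\alpha<C$. The definition of $T_\alpha$ gives
\begin{equation}\label{polynomial}
T_\alpha\varphi(Cs_\alpha)\in\delta_C+\sum_{D\ne C}\Z[q]\delta_D .
\end{equation}
If (ii) holds as well, setting $q=0$ shows that $c_D$ is the constant term of the coefficient of $\delta_D$ in \eqref{polynomial}. In particular $c_C=1$, and
\begin{equation}\label{recP}
\varphi(W_\Theta)=\delta_{W_\Theta},\qquad
\varphi(C)=T_\alpha\varphi(Cs_\alpha)-\sum_{D<C}c_D\varphi(D).
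\end{equation}
Every $C\ne W_\Theta$ admits an $\alpha$ with $Cs_\alpha<C$: choose it so that $w_Cs_\alpha<w_C$. Hence \eqref{recP} determines $\varphi$.

\subsection{Existence}\label{existence}

Define a $\Z[q,q^{-1}]$-linear map
\[
\pi:\mc{H}_\emptyset\to\mc{H}_\Theta,\qquad
\pi(\delta_{vw_C})=(-q)^{\ell(v)}\delta_C\quad(v\in W_\Theta).
\]
It commutes with $T_\alpha$. To check this, let $s=s_\alpha$, $w<ws$ and $\pi(\delta_w)=c\,\delta_C$. If $Cs\ne C$, then $Cs>C$ and $\pi(\delta_{ws})=c\,\delta_{Cs}$, so the formulas for $T_\alpha$ on the two sides agree. If $Cs=C$, then $\pi(\delta_{ws})=-qc\,\delta_C$, and both $\pi T_\alpha$ and $T_\alpha\pi$ kill $\delta_w$ and $\delta_{ws}$.

\begin{lemma}\label{transfer}
Let $\Phi$ be an additive endofunctor of $D^b_h(X)$ which commutes with shifts and with all $U_\alpha$, and for which $\Phi(\mc{S}_e)\simeq\mc{L}_{W_\Theta}$. Then for each $y\in W$, the module $\mc{S}_y$ is $0$-parity, the complex $\Phi(\mc{S}_y)$ is $\eta$-parity, and
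\[
\nu(\Phi\mc{S}_y)=\pi\nu_\emptyset(\mc{S}_y).
\]
\end{lemma}

\begin{proof}
We induct on $\ell(y)$. The case $y=e$ follows from \eqref{clean}. Otherwise choose $\alpha$ with $y'=ys_\alpha<y$. Lemma \ref{decomposition} gives
\begin{equation}\label{two}
U_\alpha\mc{S}_{y'}\simeq\mc{S}_y\oplus\bigoplus_i\mc{S}_{z_i}[k_i],
\qquad
U_\alpha\Phi\mc{S}_{y'}\simeq\Phi\mc{S}_y\oplus\bigoplus_i\Phi\mc{S}_{z_i}[k_i].
\end{equation}
By induction and Proposition \ref{parity}, the left sides are $0$-parity and $\eta$-parity respectively. Hence so are their summands, and
\begin{align*}
\nu_\emptyset(\mc{S}_y)&=T_\alpha\nu_\emptyset(\mc{S}_{y'})-\sum_iq^{-k_i}\nu_\emptyset(\mc{S}_{z_i}),\\
\nu(\Phi\mc{S}_y)&=T_\alpha\nu(\Phi\mc{S}_{y'})-\sum_iq^{-k_i}\nu(\Phi\mc{S}_{z_i}).
\end{align*}
By induction, $\pi$ carries the first right side to the second.
\end{proof}

\begin{proposition}\label{averagedIC}
Let $y\in C$. Then $\Av(\mc{S}_y)\simeq\mc{L}_C$ if $y=w_C$, and $\Av(\mc{S}_y)=0$ otherwise. Moreover $\mc{L}_C$ is $\eta$-parity, and
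\begin{equation}\label{formula}
\nu(\mc{L}_C)=\pi\nu_\emptyset(\mc{S}_{w_C})\in\delta_C+\sum_{D<C}q\Z[q]\delta_D .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{averaging}, Lemma \ref{transfer} applies to $\Av$. It also applies to $\DD\circ\Av\circ\DD$, with $-\eta$ in place of $\eta$, because $\DD$ commutes with $U_\alpha$ and fixes each $\mc{S}_z$. So $\mc{F}=\Av(\mc{S}_y)$ satisfies the hypotheses of Lemma \ref{recognition} with $h=\pi\nu_\emptyset(\mc{S}_y)$.

As $\mc{S}_y$ is a minimal extension, $\nu_\emptyset(\mc{S}_y)\in\delta_y+\sum_{z<y}q\Z[q]\delta_z$. If $y\ne w_C$, then $\pi(\delta_y)\in q\Z[q]\delta_C$ as well, so $\mc{F}=0$ by Lemma \ref{recognition}(ii). If $y=w_C$, then every $z<y$ lies in a coset $D<C$, so $h\in\delta_C+\sum_{D<C}q\Z[q]\delta_D$ and Lemma \ref{recognition}(iii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algorithm}]
Let $\varphi(C)=\nu(\mc{L}_C)$. Property (i) is \eqref{formula}, which also shows that $\varphi$ is the same for $\eta$ and $-\eta$.

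For (ii), let $Cs_\alpha<C$, so that $w_{Cs_\alpha}=w_Cs_\alpha<w_C$. Take $y=w_C$ and $\Phi=\Av$ in \eqref{two}. By Proposition \ref{averagedIC} we obtain
\[
U_\alpha\mc{L}_{Cs_\alpha}\simeq\mc{L}_C\oplus\bigoplus_j\mc{L}_{D_j}[m_j],\qquad D_j<C .
\]
Proposition \ref{parity} shows that $\nu$ takes the value $T_\alpha\varphi(Cs_\alpha)$ both on this complex and on its dual $U_\alpha\mc{L}^{-\eta}_{Cs_\alpha}$. By \eqref{polynomial} and Lemma \ref{recognition}(i), the complex is concentrated in degree $0$, so all $m_j$ vanish. Therefore $T_\alpha\varphi(Cs_\alpha)=\varphi(C)+\sum_j\varphi(D_j)$.
\end{proof}

\begin{remark}
Written out, \eqref{formula} is the known identity
$P_{CD}=\sum_{v\in W_\Theta}(-q)^{\ell(v)}P_{w_C,\,vw_D}$,
where the polynomials on the right are those for $\Theta=\emptyset$; see \cite[Prop.~3.4]{Soe} and \cite[\S6]{Rom}.
\end{remark}

\subsection{Composition multiplicities}

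Set $P_{CC}=1$, and $P_{CD}=0$ unless $D\le C$. Let $(Q_{CD})$ be the inverse of the matrix $(P_{CD})$. Then $Q_{CD}=0$ unless $D\le C$, and
\begin{equation}\label{recQ}
Q_{CC}=1,\qquad Q_{CD}=-\sum_{D\le E<C}P_{CE}Q_{ED}\in q\Z[q]\quad(D<C).
\end{equation}

\begin{theorem}\label{multiplicities}
Let $\lambda$ be regular, integral and antidominant. For all $C,D\in\W$ we have $\Delta L(w^C\lambda,\eta)\simeq\mc{L}_C$ and
\[
[M(w^C\lambda,\eta):L(w^D\lambda,\eta)]=Q_{CD}(-1).
\]
\end{theorem}

\begin{proof}
Let $m_{CD}$ be the multiplicity of $\mc{L}_D$ in $\Delta M(w^C\lambda,\eta)$. Since $\mc{L}_D$ is $\eta$-parity, \eqref{specialize} gives $\chi_{w^E}(\mc{L}_D)=P_{DE}(-1)$. By additivity and Proposition \ref{euler}, the sum $\sum_Dm_{CD}P_{DE}(-1)$ is $1$ if $C=E$ and $0$ otherwise. Hence $m_{CD}=Q_{CD}(-1)$.

Define $\sigma:\W\to\W$ by $\Delta L(w^C\lambda,\eta)\simeq\mc{L}_{\sigma(C)}$. Every irreducible object of $\mc{N}_{\theta,\eta}$ is some $L(w^C\lambda,\eta)$, so $\sigma$ is surjective, hence a permutation. As $L(w^C\lambda,\eta)$ is a quotient of $M(w^C\lambda,\eta)$, we have $m_{C\sigma(C)}\ne0$, and so $\sigma(C)\le C$. A permutation of a finite partially ordered set with this property is the identity.
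\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $M$ and $L$ have different generalized $\mf{n}$-characters, then $[M:L]=0$ and we take $Q_{ML}=0$. Otherwise $M=M(w^C\lambda,\eta)$ and $L=L(w^D\lambda,\eta)$, where $\lambda$ is the antidominant weight representing their infinitesimal character. Take $Q_{ML}=Q_{CD}$.
\end{proof}

\appendix
\section{Geometric background}\label{appendix}

\subsection{Holonomic complexes}

For a smooth variety $Y$, let $D^b_h(Y)$ be the bounded derived category of algebraic $\mc{D}_Y$-modules with holonomic cohomology. No regularity is imposed. A morphism $f:Y\to Z$ gives functors $f_+$ and $f^!=Lf^+[\dim Y-\dim Z]$, and $\DD$ denotes duality. We use the following facts \cite[Ch.~1--3]{HTT}.
\begin{enumerate}[label=(\alph*)]
\item The functors $f_+$ and $f^!$ are compatible with composition and with $\boxtimes$, and they satisfy base change in Cartesian squares of smooth varieties.
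\item A closed immersion $i$ with open complement $j$ gives distinguished triangles $i_+i^!\mc{F}\to\mc{F}\to j_+j^!\mc{F}\xrightarrow{+1}$. Direct image under an affine immersion is exact.
\item Duality commutes with $f_+$ for proper $f$ and with $f^+$ for smooth $f$.
\item The minimal extension of a connection on a locally closed subvariety $V$ is the unique extension supported on $\overline V$ which has no nonzero submodule or quotient supported on $\overline V\setminus V$. It commutes with duality and with smooth inverse image. Its $!$-restrictions to subvarieties of $\overline V\setminus V$ lie in degrees $\ge1$.
\item The direct image of $\mc{O}e^{ct}$ from the affine line to a point is the complex $\partial_t+c:\C[t]\to\C[t]$ in degrees $-1$ and $0$. It is therefore $\C[1]$ if $c=0$, and zero otherwise.
\end{enumerate}

The classical decomposition theorem \cite[Thm.~6.2.5]{BBD}, read through the Riemann--Hilbert correspondence, contains the following statement.

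\begin{theorem}\label{BBD}
Let $f:Y\to Z$ be a projective morphism of smooth varieties, and let $\mc{S}$ be the minimal extension of the structure sheaf of a smooth irreducible locally closed subvariety of $Y$. Then $f_+\mc{S}$ is a finite direct sum of shifts of irreducible $\mc{D}_Z$-modules.
\end{theorem}

\subsection{Localization}\label{localization}

We normalize the sheaves of twisted differential operators $\mc{D}_\lambda$ on $X$ as in \cite{Mil,Rom}. For integral $\lambda$, the sheaf $\mc{D}_\lambda$ is the twist of $\mc{D}_X=\mc{D}_{-\rho}$ by the equivariant line bundle $\mc{O}(\lambda+\rho)$. Its algebra of global sections is the quotient $\mc{U}_\theta$ of $\mc{U}(\mf{g})$ by the infinitesimal character of $\theta=W\lambda$.

Let $\lambda$ be regular and antidominant. By Beilinson and Bernstein \cite{BB}, the functor $\Delta_\lambda=\mc{D}_\lambda\otimes_{\mc{U}_\theta}-$ is an equivalence from $\mc{U}_\theta$-modules to quasicoherent $\mc{D}_\lambda$-modules. It identifies $\mc{N}_{\theta,\eta}$ with the $\eta$-twisted Harish-Chandra sheaves over $\mc{D}_\lambda$ \cite[\S\S1--2]{MS14}. For every $\mc{U}_\theta$-module $V$, the derived fibers of $\Delta_\lambda V$ are weight spaces of Lie algebra homology \cite[Ch.~3, \S2]{Mil}:
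\begin{equation}\label{fiberformula}
H^{-j}(Lx_w^+\Delta_\lambda V)\simeq H_j(w\mf{n},V)_{w(\lambda+\rho)} .
\end{equation}
Indeed, $\mc{U}_\theta$ is free over $\mc{U}(w\mf{n})$ and $\mc{D}_\lambda$ is flat over $\mc{O}_X$, so a free resolution of $V$ computes both sides. For regular $\theta$, the algebra $\mf{h}$ acts semisimply on $\mc{U}_\theta/(w\mf{n})\mc{U}_\theta$, and the summand of weight $w(\lambda+\rho)$ is the fiber of $\mc{D}_\lambda$ at $x_w$.

Twisting by a line bundle does not change the dimensions in \eqref{fiberformula}, so the formula also applies to the functor $\Delta$ of Section \ref{fibers}.

\end{document}
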